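\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Exact ODE/IM correspondence for the XXZ chain of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an exact ODE/IM correspondence for the vacuum state of the twisted spin-1/2 XXZ chain of any finite even length, at any anisotropy $-1<\Delta<1$ and for an interval of twists. Up to explicit factors, Baxter's polynomials $Q$ and $P$ are the boundary data of the decaying solution of a second order differential equation on the half-line, and the transfer-matrix eigenvalue is its Stokes multiplier. The coefficient of the equation is given by the radii of a circle pattern. This pattern is a discrete Schwarz--Christoffel map, defined by a local boundary value problem with no reference to the Bethe roots. For spin 1/2, exact differential equations at finite length were previously known at $|\Delta|=1/2$. The proof uses the Lax representation of circle patterns and the Wronskian form of the T-Q equation.
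\end{abstract}

\section{Introduction}

The XXZ spin chain is a basic example of a quantum system solved by the Bethe ansatz. We consider it on an even number $L=2N$ of sites, in the sector with $N$ down spins. The Hamiltonian is
\begin{equation}\label{H}
H=-\frac12\sum_{j=1}^{L}\left(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y+\Delta\,\sigma_j^z\sigma_{j+1}^z\right),\qquad \Delta=-\cos\gamma,\quad 0<\gamma<\pi,
\end{equation}
with the twisted boundary conditions $\sigma^\pm_{L+1}=e^{\pm2i\varphi}\sigma^\pm_1$, $\sigma^z_{L+1}=\sigma^z_1$. It commutes with the transfer matrix of the six-vertex model. On a Bethe state, the suitably normalized eigenvalue $T(x)$ of this matrix satisfies Baxter's T-Q equation \cite{Baxter}
\begin{equation}\label{TQ}
T(x)Q(x)=e^{i\varphi}(1+q^{-1}x)^LQ(q^2x)+e^{-i\varphi}(1+qx)^LQ(q^{-2}x),\qquad q=e^{i\gamma},
\end{equation}
where $Q$ is the polynomial of degree $N$ that vanishes at the Bethe roots.

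In the scaling limit $L\to\infty$ the vacuum functions $T$ and $Q$ have a second description, found by Dorey and Tateo \cite{DT} and extended by Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}. The function $Q$ is a connection coefficient of the decaying solution of a Schr\"odinger equation, and $T$ is its Stokes multiplier. This is the correspondence between ordinary differential equations and integrable models (ODE/IM), reviewed in \cite{DDT}. In 2003 Dorey, Suzuki and Tateo \cite{DST} listed three directions in which it might extend: excited states, massive theories and finite lattices. Equations for excited states were proposed in \cite{BLZ2}. For the massive sine-Gordon model, Lukyanov and Zamolodchikov \cite{LZ} found a linear problem whose coefficients solve a classical integrable boundary value problem.

Much less is known about finite lattices. Fridkin, Stroganov and Zagier (FSZ) \cite{FSZ} solved the T-Q equation at $|\Delta|=1/2$ with special boundary conditions. There $T$ is elementary, and $Q$ is expressed through a hypergeometric equation. This solution and the Wronskian relation were used in \cite{Pov} to obtain exact loop densities in critical percolation. In \cite{DST} the FSZ solution was generalized to other roots of unity. The spin of the chain is then tied to the anisotropy, and $T$ remains elementary. Recently Ashok, Primi and Tateo \cite{APT} asked again whether the correspondence extends to chains of finite length. For the Lee--Yang chain, which is $\gamma=3\pi/5$, $\varphi=\pi/5$ in our notation, they reconstructed a cubic oscillator from the lattice data, numerically and as a series in $1/L$. To our knowledge, no exact equation has been found at generic anisotropy.

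Here we give such an equation for the vacuum state at every $\gamma$ and every even $L$. Inverse spectral theory would of course produce some equation from known Bethe roots. What is needed is a rule for its coefficient that does not use them. As in \cite{LZ}, our rule is a classical boundary value problem, but now a discrete one. Its solution is a circle pattern \cite{Schramm,BMS} that maps an unbounded polygon with two corners to a sector. The length of the chain is the distance between the corners, the anisotropy fixes the angle at one of them, and the twist fixes the opening of the sector.

The proof goes as follows. The Lax matrices of the pattern continue the Weyl function of the differential equation far beyond its original domain. The two straight sides of the sector make it a power of $x$ times a single-valued function, and the asymptotics of the pattern make the latter rational. The Lax matrices on the $L$ edges between the corners degenerate at one value of the spectral parameter. This gives the quantum Wronskian relation for the numerator and the denominator, from which the T-Q equation follows.

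\section{Results}

Unless stated otherwise we assume
\begin{equation}\label{range}
0<\varphi<\min\left(\frac\pi2,\pi-\gamma\right),\qquad\text{and we put}\quad c=\frac{2\varphi}{\pi},\quad \tau=\frac{\pi^2}{2\gamma}.
\end{equation}
Negative twists are obtained by reversing the spins, and the periodic chain is the limit $\varphi\to0$.

\subsection{The vacuum polynomials}

Let $\vartheta_\gamma(\nu)=2\arctan\left(\tanh\frac\nu2\cot\frac\gamma2\right)$. To real numbers $\nu_1<\dots<\nu_N$ we assign the counting function
\[
Z(\nu)=\varphi+\frac{\pi N}{2}+N\vartheta_\gamma(\nu)-\frac12\sum_{i=1}^N\vartheta_{2\gamma}(\nu-\nu_i).
\]
We call them a \emph{vacuum solution} if
\begin{equation}\label{vac}
Z(\nu_j)=\pi\left(j-\tfrac12\right),\qquad \bigl(Z(\nu)-Z(\nu_j)\bigr)(\nu-\nu_j)\ge0\qquad(1\le j\le N,\ \nu\in\mathbb R).
\end{equation}
The first condition is the system of Bethe equations with the ground state quantum numbers of \cite{YY}. See \cite{YY,Koz} for earlier results on its real solutions. We will prove the following version.

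\begin{proposition}\label{P1}
For $0\le\varphi<\min(\pi/2,\pi-\gamma)$ there is exactly one vacuum solution. It is analytic in $\varphi$, and its Bethe vector is nonzero. At $\varphi=0$ this vector is the ground state of \eqref{H} in the sector considered.
\end{proposition}

The vacuum polynomials are
\[
Q(x)=\prod_{j=1}^N(x+e^{\nu_j}),\qquad P(x)=x^NQ(1/x),
\]
and the vacuum eigenvalue $T$ is given by \eqref{TQ}.

\subsection{The circle pattern}

Choose an integer $J\ge1$ with $(\tau-\pi/2)/J\le\pi/2$. Put
\[
t_j=\frac jJ\left(\tau-\frac\pi2\right)\quad(0\le j\le J),\qquad t_{J+1}=\tau,\qquad a_j=e^{it_j}.
\]
We work on the Riemann surface of $\log w$, with the origin $O$ added. For $j\le J$ let $\ell_j$ be the ray $\arg w=t_j$. Let $B=La_J$, and let $\ell_{J+1}$ be the ray from $B$ in the direction $a_{J+1}$. The polygon $\mathcal D$ is bounded by $\ell_0$, the segment $OB$ and $\ell_{J+1}$. Its angles at $O$ and $B$ are $t_J$ and $3\pi/2$. The rays cut it into $J+1$ sectors, which we tile by unit rhombi with the vertex sets
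\[
\mathcal D_j=\mathbb Z_{\ge0}a_j+\mathbb Z_{\ge0}a_{j+1}\quad(j<J),\qquad \mathcal D_J=B+\mathbb Z_{\ge0}a_J+\mathbb Z_{\ge0}a_{J+1}.
\]
The tiling is bipartite. We call $O$ and the vertices of its colour even, so $B$ is even. A rhombus is written counterclockwise as $(v,s,v',s')$, with $v,v'$ even, and $\alpha$ denotes its angle at $v$.

We look for real functions $u$ on the even vertices and $\eta$ on the odd vertices that satisfy the nonlinear Cauchy--Riemann equation
\begin{equation}\label{CR}
\eta(s')-\eta(s)=g_\alpha\bigl(u(v')-u(v)\bigr),\qquad g_\alpha(\xi)=2\arctan\left(\tanh\frac\xi2\tan\frac\alpha2\right),
\end{equation}
on every rhombus. The boundary conditions are
\begin{equation}\label{BC}
\eta=0\ \text{ on }\ell_0,\qquad \eta=c\tau-t_J\ \text{ on }OB,\qquad \eta=c\tau-\tau\ \text{ on }\ell_{J+1},
\end{equation}
\begin{equation}\label{BCinf}
u(O)=0,\qquad \eta(s)-(c-1)\arg s\to0\quad\text{as }|s|\to\infty .
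\end{equation}

\begin{proposition}\label{P2}
The problem \eqref{CR}--\eqref{BCinf} has exactly one solution.
\end{proposition}

To an edge $e$ with endpoints $v,s$ we assign $\rho(e)=e^{u(v)+i\eta(s)}$. Equation \eqref{CR} gives
\begin{equation}\label{close}
e^{i\eta(s)}\left(e^{u(v)}+e^{u(v')+i\alpha}\right)=e^{i\eta(s')}\left(e^{u(v)+i\alpha}+e^{u(v')}\right).
\end{equation}
Hence there is a map $f$ on the vertices with $f(O)=0$ and $f(w')-f(w)=\rho(e)(w'-w)$ on every edge $e=ww'$. It takes the rhombi to kites. The circles with centres $f(v)$ and radii $e^{u(v)}$ meet at the points $f(s)$ and form a circle pattern. By \eqref{BC}, the ray $\ell_0$ goes to the positive real axis, and the rest of the boundary goes to the ray of argument $c\tau$.

\subsection{The differential equation}

The circles on the real axis have centres $y_n=f(2n)$ and radii $R_n=e^{u(2n)}$, $n\ge0$, with $R_0=1$. Consecutive ones touch. Let $R(y)=R_n$ for $|y-y_n|<R_n$. Our equation is
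\begin{equation}\label{ODE}
-\psi''(y)+\frac{k^2}{R(y)^2}\,\psi(y)=0,\qquad y\ge0,
\end{equation}
with $\psi$ and $\psi'$ continuous. For $\re k>0$ we put, with principal branches,
\[
\lambda=\tanh k,\qquad x=\lambda^{2\gamma/\pi},\qquad \kappa(\lambda)=\exp\left(\frac{2\lambda}{\pi}\int_0^\infty\frac{\log(1+p^{2\gamma/\pi})}{p^2+\lambda^2}\,dp\right).
\]

\begin{theorem}\label{T1}
Let $N\ge1$, $0<\gamma<\pi$, and let $\varphi$ satisfy \eqref{range}. For $\re k>0$ equation \eqref{ODE} has a unique solution with $\psi(y_n,k)\sim R_n^{1/2}e^{-2nk}$ as $n\to\infty$. Its boundary data are
\begin{equation}\label{main}
\psi(0,k)=\frac{\lambda^{(1-c)/2}\,P(x)}{\sqrt{Q(0)\sin\varphi}\;\kappa(\lambda)^N},\qquad
\psi'(0,k)=-\frac{k\,\lambda^{(c-1)/2}\,Q(x)}{\sqrt{Q(0)\sin\varphi}\;\kappa(\lambda)^N},
\end{equation}
where $Q,P$ are the vacuum polynomials. The solution $Y=\lambda^{-1/2}\kappa^N\psi$ continues analytically around $k=0$ and, for small $|k|$, satisfies the Stokes relation
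\begin{equation}\label{Stokes}
T(x)\,Y(y,k)=(1+q^{-1}x)^L\,Y(y,e^{i\pi}k)+(1+qx)^L\,Y(y,e^{-i\pi}k).
\end{equation}
\end{theorem}

The polynomials $Q$ and $P$ turn out to be coprime, so the ratio $\psi'(0,k)/\psi(0,k)$ alone determines all the Bethe roots. The theorem can also be read as an exact solution for the circles on the axis. For example, we will obtain
\begin{equation}\label{radii}
R_n\sim\frac{\Gamma(1-c/2)}{\Gamma(c/2)}\,\frac{n^{c-1}}{Q(0)},\qquad
\prod_{n=0}^\infty\frac{(R_n+R_{n+1})^2}{4R_nR_{n+1}}=\frac{Q(1)^2}{Q(0)\,\kappa(1)^L\sin\varphi}.
\end{equation}

\subsection{Comparison to earlier results}

The range \eqref{range} contains the Lee--Yang point of \cite{APT} and the FSZ point $\gamma=\varphi=\pi/3$. The latter provides a check. There $t_J=c\tau=\pi$, so the corner at $O$ disappears. With $J=2$, the polygon consists of three quadrants around $B$, each carrying the discrete power map $z^{2/3}$ of Agafonov and Bobenko \cite{AB}. The boundary radii of that map are $r_n=(1/3)_n/(2/3)_n$ in terms of Pochhammer symbols, so $R_n=r_{N+n}/r_N$. The first formula in \eqref{radii} then gives $Q(0)=(1/3)_N/(2/3)_N$. After $x\to-x$ this agrees with the FSZ polynomial as written in \cite{Pov}. Thus the FSZ point is the case in which the polygon has a single corner.

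The following remark is heuristic and is not used below. For large $L$ the pattern should approximate the conformal map of $\mathcal D$ onto the sector. The Schwarz--Christoffel formula then gives $R(y)^{-2}\propto y^{(\pi-\gamma)/\varphi-2}(y^{\gamma/\varphi}+\mathrm{const})$. Up to a change of variable this is the potential of \cite{DT,BLZ}.

\section{From the boundary conditions to the circle pattern}\label{S3}

In this section we prove Proposition \ref{P2} and find the leading behaviour of $\rho$ at infinity.

The function $g_\alpha$ is odd and increasing, with range $(-\alpha,\alpha)$. Summing \eqref{CR} over the rhombi around a vertex and using \eqref{BC}, we get
\begin{equation}\label{harm}
\sum_{v'}g_\alpha\bigl(u(v')-u(v)\bigr)=0,\qquad \sum_{s'}g_\alpha^{-1}\bigl(\eta(s')-\eta(s)\bigr)=0,
\end{equation}
for every even $v\ne O,B$ and every interior odd $s$. At these vertices $u$ and $\eta$ therefore obey the maximum principle. So does the difference $\eta-\tilde\eta$ of two solutions. This difference vanishes on the boundary and at infinity, so it is zero. Then $u=\tilde u$, which proves uniqueness.

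For existence we first construct a function $\eta_0$ that satisfies \eqref{BC} and
\begin{equation}\label{feas}
|\eta_0(s')-\eta_0(s)|<\alpha\quad\text{on every rhombus}.
\end{equation}
Put $b=c\tau-t_J$. The condition $0<\varphi<\pi-\gamma$ is equivalent to $|b|<t_J$. Let
\[
\eta_1(s)=\frac{b}{t_J}\arg s\ \ \text{on }\mathcal D_0,\dots,\mathcal D_{J-1},\qquad \eta_1(s)=b+t_J-\arg(s-B)\ \ \text{on }\mathcal D_J .
\]
The angles of each rhombus are at least the opening of its sector. Hence $\eta_1$ satisfies \eqref{feas}, except for an equality on the square of $\mathcal D_J$ at $B$. We remove this equality by slightly decreasing $\eta_1$ at the interior vertex $B+a_J$. Next let $\eta_2(s)=(c-1)\arg s$, except on $\ell_{J+1}$, where $\eta_2=(c-1)\tau$. Both $\eta_1$ and $\eta_2$ are bounded and have increments $O(1/|s|)$. We take $\eta_0=\eta_1$ for $|s|\le r$ and $\eta_0=\eta_2$ for $|s|\ge2r$, and interpolate linearly in $|s|$ in between. For large $r$ this function satisfies \eqref{BC} and \eqref{feas}.

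We now use the variational principle of \cite{BS}, adapted to an infinite domain. For a rhombus $\Diamond$ put $\xi_\Diamond=g_\alpha^{-1}(\eta_0(s')-\eta_0(s))$. Since $s'-s=i\tan(\alpha/2)(v'-v)$, we have
\[
\xi_\Diamond=(c-1)\log|v'/v|+O(|v|^{-2}),
\]
except along $\ell_{J+1}$, where the error is $O(|v|^{-1})$. These errors are square summable. Consider
\[
E(u)=\sum_\Diamond\int_{\xi_\Diamond}^{u(v')-u(v)}\bigl(g_\alpha(\xi)-g_\alpha(\xi_\Diamond)\bigr)\,d\xi .
\]
The numbers $\xi_\Diamond$ are bounded. Hence each term is comparable to $\min(\delta^2,|\delta|)$, uniformly in $\Diamond$, where $\delta=u(v')-u(v)-\xi_\Diamond$. In particular $E$ is finite for $u(v)=(c-1)\log|v|$, with $\log|O|$ read as $0$. A minimizing sequence with $u(O)=0$ is bounded at each vertex. By Fatou's lemma, a pointwise subsequential limit $u$ is a minimizer.

The equation $\partial E/\partial u(v)=0$ says that the numbers
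\[
g_\alpha\bigl(u(v')-u(v)\bigr)-\bigl(\eta_0(s')-\eta_0(s)\bigr)
\]
sum to zero over the rhombi at $v$. It also holds at $O$, because $E$ is invariant under adding constants. Using it at interior vertices, we see that these numbers are the increments of a function $\eta-\eta_0$ on the odd vertices. Using it at boundary vertices, we see that this function is constant along the boundary. We take the constant to be zero. Then \eqref{CR} and \eqref{BC} hold.

Put $h(v)=u(v)-(c-1)\log|v|$ and $h(s)=\eta(s)-(c-1)\arg s$. Since $E(u)<\infty$,
\begin{equation}\label{energy}
\sum_\Diamond\delta_\Diamond^2<\infty,\qquad \delta_\Diamond=|h(v')-h(v)|+|h(s')-h(s)| .
\end{equation}
Fix $K>1$ and let $A_r=\{r/K\le|w|\le Kr\}$. We claim that, as $r\to\infty$, the maximum of $|h|$ over the odd vertices of $A_r$ and the oscillation of $h$ over its even vertices tend to zero.

A track is a maximal chain of rhombi glued along parallel edges. The tracks form $J+2$ families, the $j$-th one being indexed by the edges of $\ell_j$. Fix a small $\epsilon>0$ and split each family into groups of $\lfloor\epsilon r\rfloor$ consecutive tracks. A track has $O(r)$ rhombi in the region $r/(2K)\le|w|\le2Kr$. By the Cauchy--Schwarz inequality, each group contains a track on which the sum of $\delta_\Diamond$ over this region is at most
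\[
C\epsilon^{-1/2}\Bigl(\sum_{|v|\ge r/(2K)}\delta_\Diamond^2\Bigr)^{1/2}=o(1).
\]
The chosen tracks cut $\mathcal D$ into cells of diameter $O(\epsilon r)$. The number of cells meeting $A_r$ is bounded in $r$. The pieces of chosen tracks that surround them form a connected set which reaches $\ell_0$, where $h(s)=0$. On this set, therefore, $h=o(1)$ at the odd vertices and $h=\mathrm{const}+o(1)$ at the even ones. Also $h=o(1)$ at the odd boundary vertices of these cells. We apply the maximum principle to $u$ and $\eta$ in each cell. Since $\log w$ varies by $O(\epsilon)$ in a cell, the same estimates hold on $A_r$ up to $O(\epsilon)$. This proves the claim, and with it \eqref{BCinf} and Proposition \ref{P2}.

We orient all edges in the directions $a_j$. For a vertex $w$ let $\rho_w$ be the value of $\rho$ on an edge leaving $w$, chosen along the boundary if $w$ is a boundary vertex. For real $r>0$ write $\rho_r=\rho_{\lfloor r\rfloor}>0$. The claim says that, for edges $e$ at vertices $w\in A_r$,
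\begin{equation}\label{RV}
\rho(e)=\rho_r\,(w/r)^{c-1}\,(1+o(1))\quad\text{uniformly as }r\to\infty .
\end{equation}

\section{Lax matrices and the Weyl function}\label{S4}

\subsection{Analytic continuation}

Write $\lambda=e^{-\theta}$, so that $x=e^{-\pi\theta/\tau}$. To an oriented edge $e$ from $w$ to $w+a$ we assign the Lax matrix of the cross-ratio equation \cite{NC,AB,BMS},
\[
U_e=\begin{pmatrix}1&a\rho(e)\\ \lambda^2a/\rho(e)&1\end{pmatrix},\qquad \det U_e=1-\lambda^2a^2 .
\]
The products of these matrices along the two oriented paths across a rhombus are equal. For the diagonal entries this follows from the product form of $\rho$. For the other two entries it follows from \eqref{close}, applied to $(u,\eta)$ and to $(-u,-\eta)$. Hence the product $M_w=U_{e_1}\cdots U_{e_n}$ along an oriented path from $O$ to $w$ depends only on $w$.

We let the matrices act by M\"obius maps and study the recursion
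\begin{equation}\label{rec}
m_w=U_e\cdot m_{w+a}=\frac{m_{w+a}+a\rho(e)}{1+\lambda^2a\,m_{w+a}/\rho(e)} .
\end{equation}
If $\rho$ were constant, then in the variable
\[
\chi_w=\frac{\lambda m_w-\rho_w}{\lambda m_w+\rho_w}
\]
it would read $\chi_w=z\chi_{w+a}$, where $z=(1-\lambda a)/(1+\lambda a)$. For $a=a_j$ we have $|z|<1$ in the strip
\[
\Pi_j=\{|\im\theta-t_j|<\pi/2\}.
\]

Let $\theta$ lie in a compact subset of $\Pi_j$. By \eqref{RV}, the true map $\chi_{w+a_j}\mapsto\chi_w$ tends to $\chi\mapsto z\chi$ as $w\to\infty$. For distant $w$ it is therefore a uniform contraction of the disc $\mathbb D=\{|\chi|\le1/2\}$. So on every half-line $w+\mathbb Z_{\ge0}a_j$ of the tiling there is exactly one solution of \eqref{rec} that eventually stays in $\mathbb D$. We call it the decaying solution. At distant vertices its $\chi_w$ is holomorphic in $\theta$, and
\begin{equation}\label{chi0}
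\chi_w\to0\quad\text{as }w\to\infty,\ \text{ locally uniformly in }\theta .
\end{equation}
At the remaining vertices $m_w$ is obtained by finitely many steps of \eqref{rec}, as a meromorphic function of $\theta$.

In the sector $\mathcal D_j$ there are two directions, and the strips $\Pi_j$, $\Pi_{j+1}$ overlap. In the overlap the two decaying solutions coincide. Indeed, take the decaying solution on $w+a_{j+1}+\mathbb Z_{\ge0}a_j$ and apply one step of \eqref{rec} with $a=a_{j+1}$ at each vertex. By path independence we get a solution on $w+\mathbb Z_{\ge0}a_j$. It eventually stays in $\mathbb D$, so it is the decaying one. Thus the solutions decaying along $a_j$ also satisfy \eqref{rec} along $a_{j+1}$. By \eqref{chi0} they decay in that direction too.

Consequently $m(\theta)=m_O(\theta)$ is meromorphic in $-\pi/2<\im\theta<\tau+\pi/2$, and $m=M_w\cdot m_w$ wherever $m_w$ is defined. We call $m$ the Weyl function.

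For real $\theta$ the recursion on $\ell_0$ has positive coefficients, so $m_w>0$ on $\ell_0$. On the rest of the boundary $a\rho=e^{ic\tau}|\rho|$ by \eqref{BC}. For $\theta=\sigma+i\tau$ with $\sigma$ real, we have $\lambda^2a^2=e^{-2\sigma}$ on $\ell_{J+1}$ and $\lambda^2a^2=-e^{-2\sigma}$ on $OB$. So $\hat m_w=e^{-ic\tau}m_w$ satisfies
\begin{equation}\label{realrec}
\hat m_w=\frac{\hat m_{w+a}+|\rho_w|}{1\pm e^{-2\sigma}\hat m_{w+a}/|\rho_w|},
\end{equation}
with the plus sign on $\ell_{J+1}$ and the minus sign on $OB$. Hence $\hat m_w$ is positive on $\ell_{J+1}$, and real or infinite on $OB$.

It follows that $e^{-c\theta}m(\theta)$ is real on both lines $\im\theta=0$ and $\im\theta=\tau$. By Schwarz reflection it extends to the whole plane with period $2i\tau$. Therefore
\begin{equation}\label{mS}
m(\theta)=e^{c\theta}S(x),
\end{equation}
where $S$ is meromorphic in $\mathbb C\setminus\{0\}$, real on the real axis and positive for $x>0$.

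There is one more symmetry. On $\ell_0$ we have $\rho_0=1$ and $\rho_{2n-1}=\rho_{2n}=R_n$, and \eqref{rec} reads
\begin{equation}\label{Schur}
\chi_n=z\,\frac{\chi_{n+1}+\varepsilon_n}{1+\varepsilon_n\chi_{n+1}},\qquad \varepsilon_n=\frac{\rho_{n+1}-\rho_n}{\rho_{n+1}+\rho_n},\qquad z=\frac{1-\lambda}{1+\lambda}.
\end{equation}
Since $\varepsilon_n=0$ for odd $n$, the function $\chi_0$ is odd in $z$. The change $z\to-z$ is $\theta\to-\theta$. Hence
\begin{equation}\label{inv}
S(x)S(1/x)=1,\qquad S(1)=1 .
\end{equation}

\subsection{Rationality}

We show that, as $r\to\infty$, locally uniformly in every strip $\Pi_j$,
\begin{equation}\label{scal}
\frac{m(\theta+\log r)}{r\rho_r}\to2^{c-1}\frac{\Gamma(c/2)}{\Gamma(1-c/2)}\,e^{c\theta}.
\end{equation}
We follow $\ell_j$ from $O$ if $j\le J$, and $OB\cup\ell_{J+1}$ if $j=J+1$. Replace $\theta$ by $\theta+\log r$ and divide $m_w$ by $r\rho_r$. The Lax matrices become
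\[
I+\frac ar\begin{pmatrix}0&\rho(e)/\rho_r\\ e^{-2\theta}\rho_r/\rho(e)&0\end{pmatrix}.
\]
By \eqref{RV}, $\rho(e)/\rho_r\to\zeta^{c-1}$ when $w/r\to\zeta\ne0$. Also $|\rho|$ is regularly varying along the path, with index $c-1\in(-1,0)$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give $|\rho(e)/\rho_r|^{\pm1}\le C(n/r)^{-p}$ on the $n$-th edge, $1\le n\le r$, for some $p<1$. So the coefficients converge in $L^1$ on bounded intervals, and any fixed number of initial edges is negligible. On bounded intervals of the ray $\arg\zeta=t_j$, including the endpoint $0$, the matrix products thus converge to the propagator of
\begin{equation}\label{Bessel}
\frac{d\Phi_1}{d\zeta}=-\zeta^{c-1}\Phi_2,\qquad \frac{d\Phi_2}{d\zeta}=-e^{-2\theta}\zeta^{1-c}\Phi_1 .
\end{equation}
Here $\Phi_1/\Phi_2$ corresponds to $m_w/(r\rho_r)$. One solution is given by the Macdonald functions,
\begin{equation}\label{K}
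\Phi_1=\zeta^{c/2}K_{c/2}(e^{-\theta}\zeta),\qquad \Phi_2=e^{-\theta}\zeta^{1-c/2}K_{1-c/2}(e^{-\theta}\zeta).
\end{equation}
For it, $\Phi_1(0)/\Phi_2(0)$ is the right side of \eqref{scal}. Every solution not proportional to \eqref{K} grows exponentially and has $\chi\to\infty$ as $\zeta\to\infty$.

It remains to show that the limit selects \eqref{K}. Let $\theta$ lie in a compact subset of $\Pi_j$. Cut the path into blocks of $l=\lceil Ar\rceil$ edges, where the constant $A$ is so large that $|z|^l<1/4$ for large $r$. For constant $\rho$ a block in the direction $a_j$ acts as $\chi\mapsto z^l\chi$. Since $l|\lambda|$ is bounded, a relative variation of $\rho$ of size $\epsilon$ over the block changes this map on $\mathbb D$ by $O(\epsilon)$, uniformly in $r$. By \eqref{RV} there is thus an $n_0$ such that, for all large $r$, every block after the first $n_0$ maps $\mathbb D$ into itself. By \eqref{chi0}, the decaying solution lies in $\mathbb D$ at the ends of all these blocks. Every subsequential limit is then a solution of \eqref{Bessel} with $\chi\in\mathbb D$ at the points $|\zeta|=nA$, $n\ge n_0$. It must be proportional to \eqref{K}. This proves \eqref{scal}.

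By \eqref{scal} and complex conjugation, $S(x_0x)/S(x_0)\to1$ as $x_0\downarrow0$, uniformly for $1/2\le|x|\le2$. So $S$ has no zeros or poles near $0$, and $xS'(x)/S(x)\to0$ as $x\to0$. Hence $S$ is holomorphic at $0$, with $S(0)>0$. By \eqref{inv} the same holds at infinity. Thus $S$ is rational, and by \eqref{inv} it has the form
\begin{equation}\label{PQ}
S(x)=\frac{P(x)}{Q(x)},\qquad P(x)=x^dQ(1/x),\qquad Q(0)>0,
\end{equation}
where $Q$ is a real monic polynomial of some degree $d$, coprime to $P$. From now on $Q$ and $P$ denote these polynomials. We will show that they are the vacuum ones.

\section{Wronskian relation and T-Q equation}\label{S5}

\subsection{The Wronskian}

The polynomial
\[
W(x)=e^{i\varphi}Q(qx)P(q^{-1}x)-e^{-i\varphi}Q(q^{-1}x)P(qx)
\]
has degree exactly $2d$ and imaginary coefficients, and $W(0)=2iQ(0)\sin\varphi\ne0$. To find its zeros it is enough to consider the strip $0\le\im\theta\le\tau$.

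Take a point $\theta_0$ of this strip and let $t_j$ be a direction nearest to $\im\theta_0$, so that $|\im\theta_0-t_j|\le\pi/4$. For distant $w\in\ell_j$, the function $m_w$ is defined and satisfies \eqref{chi0} in
\[
t_{j-1}-\pi/2<\im\theta<t_{j+1}+\pi/2 .
\]
For $1\le j\le J$ this holds because $w$ belongs to both adjacent sectors. For $j=0$ and $j=J+1$ it holds with $t_{-1}=-t_1$ and $t_{J+2}=\tau+\pi/2$, by Schwarz reflection of $\chi_w$, which is real on the line $\im\theta=t_j$. The identity $m=M_w\cdot m_w$ persists by analytic continuation.

This strip contains both points $\theta_0\pm i\pi/2$. Choose $w$ so distant that $m^\pm=m_w(\theta\pm i\pi/2)$ are relatively close to $\pm i\rho_we^{\theta}$ for $\theta$ near $\theta_0$. Then $m^+$ and $m^-$ are finite and distinct. The matrix $M_w$ depends only on $\lambda^2$, so it takes the same value $M$ at $\theta\pm i\pi/2$. By \eqref{mS} and \eqref{PQ},
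\[
M\begin{pmatrix}m^\pm\\1\end{pmatrix}=F_\pm(\theta)\begin{pmatrix}e^{c\theta\pm i\varphi}P(q^{\mp1}x)\\Q(q^{\mp1}x)\end{pmatrix}.
\]
The factors $F_\pm$ are holomorphic near $\theta_0$, because $P$ and $Q$ are coprime. Taking the determinant of the two columns gives
\[
(m^+-m^-)\det M=F_+F_-\,e^{c\theta}\,W(x).
\]
So the order of vanishing of $W$ at $\theta_0$ is at most that of $\det M$.

An edge of direction $t$ contributes the factor $1+e^{-2(\theta-it)}$ to $\det M$. For $t=t_j$ this factor does not vanish at $\theta_0$. Edges of another direction occur only when $j=J+1$. They are the $L$ edges of $OB$, and their factors vanish only if $\theta_0=i\tau$, each to first order. Hence the only possible zero of $W$ is $x=-1$, and
\begin{equation}\label{Wr}
W(x)=2iQ(0)\sin\varphi\,(1+x)^{2d},\qquad d\le N .
\end{equation}

\subsection{Counting the roots}

Let $\theta=\sigma+i\tau$, so that $x<0$. On $OB$ introduce the Pr\"ufer angle by $\tan\beta_w=e^{-\sigma}\hat m_w/|\rho_w|$, starting from $\beta_B\in(0,\pi/2)$. One step of \eqref{realrec} consists of two operations. First $\tan\beta$ is multiplied by a positive constant. This is an increasing homeomorphism of the $\beta$-line that fixes the multiples of $\pi/2$. Then $\arctan e^{-\sigma}$ is added to $\beta$.

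After $L$ steps we get a continuous function $\beta_O(\sigma)$. Its limit points lie in $[0,\pi/2]$ as $\sigma\to+\infty$, and in $[N\pi,N\pi+\pi/2]$ as $\sigma\to-\infty$. Moreover $\tan\beta_O=e^{(c-1)\sigma}S(x)$ is finite and positive for large $|\sigma|$. So $\beta_O$ starts in $(0,\pi/2)$ and ends in $(N\pi,N\pi+\pi/2)$. It passes through $\pi/2,\pi,\dots,N\pi$, which gives $N$ poles and $N$ zeros of $S$.

With \eqref{Wr} we conclude that $d=N$ and that each of these values is passed exactly once. The zeros $-x_j$ of $Q$ and $-x_j'$ of $P$ therefore interlace:
\begin{equation}\label{inter}
0<x_1<x_1'<\dots<x_N<x_N' .
\end{equation}

Now \eqref{Wr} is the quantum Wronskian relation, and we pass to the T-Q equation in the standard way \cite{PS,FSZ,Pov}. Define the polynomial $T$ by
\begin{equation}\label{T}
2iQ(0)\sin\varphi\;T(x)=e^{2i\varphi}Q(q^2x)P(q^{-2}x)-e^{-2i\varphi}Q(q^{-2}x)P(q^2x).
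\end{equation}
Expressing $(1+q^{\pm1}x)^L$ through $W(q^{\pm1}x)$, we obtain \eqref{TQ} and
\begin{equation}\label{TP}
T(x)P(x)=e^{-i\varphi}(1+q^{-1}x)^LP(q^2x)+e^{i\varphi}(1+qx)^LP(q^{-2}x).
\end{equation}

\subsection{The quantum numbers}

We check that $\nu_j=\log x_j$ satisfy \eqref{vac}. For $0<t<2\pi$ the argument of $1-e^{\nu-it}$ is $(\pi-t+\vartheta_t(\nu))/2$. Hence at $x=-e^\nu$ the right side of \eqref{TQ} is a positive multiple of $\cos Z(\nu)$. In particular $\cos Z(\nu_j)=0$. Since $\vartheta_t(\pm\infty)=\pm(\pi-t)$, the function $Z$ goes from $\varphi$ at $-\infty$ to $N\pi+\varphi$ at $+\infty$. It therefore takes each of the $N$ values $\pi(j-\frac12)$. To obtain \eqref{vac}, it is enough to show that $\cos Z$ has only $N$ zeros.

For $\gamma\ge\pi/2$ this is clear, because $\vartheta_{2\gamma}$ is nonincreasing and so $Z$ is strictly increasing. For $\gamma<\pi/2$ we show that $T(x)>0$ for $x<0$. By \eqref{inter}, the harmonic function $\omega=\arg(Q/P)$ takes values in $(0,\pi)$ in the upper half-plane, and it vanishes on the positive axis. For $x<0$ relation \eqref{Wr} gives $\sin(\varphi-\omega(q^{-1}x))\ge0$. Thus $\omega\le\varphi$ on the ray of argument $\pi-\gamma$. By the maximum principle, $0<\omega\le\varphi$ between this ray and the positive axis, and in particular at $q^{-2}x$. By \eqref{T}, $T(x)$ is a positive multiple of $\sin(2\varphi-\omega(q^{-2}x))$. This is positive because $2\varphi<\pi$.

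\subsection{Identification with the ground state}

We have found a vacuum solution for $\varphi>0$. We now complete the proof of Proposition \ref{P1}.

Let $G$ be the Jacobian matrix of the map $(\nu_j)\mapsto(Z(\nu_j))$, known as the Gaudin matrix. Its quadratic form can be written in two ways:
\begin{align*}
\xi^{\mathsf T}G\xi&=N\sum_j\vartheta_\gamma'(\nu_j)\xi_j^2-\frac14\sum_{i,j}\vartheta_{2\gamma}'(\nu_i-\nu_j)(\xi_i-\xi_j)^2\\
&=\sum_jZ'(\nu_j)\xi_j^2+\frac12\sum_{i,j}\vartheta_{2\gamma}'(\nu_i-\nu_j)\xi_i\xi_j .
\end{align*}
For $\gamma\ge\pi/2$ the first line shows that $G>0$ everywhere, so the solution is unique, as in \cite{YY}.

For $\gamma<\pi/2$ the Fourier transform of $\vartheta'_{2\gamma}$ is $2\pi\sinh((\pi-2\gamma)p)/\sinh(\pi p)>0$. A vacuum solution has $Z'(\nu_j)\ge0$, so the second line gives $G>0$ there. For uniqueness, take two vacuum solutions with counting functions $Z,\tilde Z$. Let $n(\nu)$ and $\tilde n(\nu)$ be their numbers of roots below $\nu$. Then \eqref{vac} gives $(n-\tilde n)(Z-\tilde Z)\ge0$, while integration by parts gives $Z-\tilde Z=-\frac12\vartheta_{2\gamma}'*(n-\tilde n)$. Integrating the inequality and using the positivity of the Fourier transform, we get $n=\tilde n$.

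Next take a sequence of vacuum solutions whose parameters converge inside the domain $0<\gamma<\pi$, $0\le\varphi<\min(\pi/2,\pi-\gamma)$. Pass to a subsequence on which every root has a finite or infinite limit. Suppose exactly $n\ge1$ roots tend to $-\infty$. In the sum of the first $n$ equations \eqref{vac} their mutual terms cancel, and the limit gives $\varphi=n(\pi-\gamma)$, which is excluded. Roots tending to $+\infty$ would likewise give $\varphi=-n(\pi-\gamma)$. The roots cannot merge, because $Z'$ is uniformly bounded. So the limit is a vacuum solution. This gives existence at $\varphi=0$ and, by uniqueness, continuity in $(\gamma,\varphi)$. Analyticity follows from $G>0$ and the implicit function theorem.

By the Gaudin--Korepin formula \cite{Kor}, the pairing of a Bethe vector with its dual equals $\det G$ times a factor that does not vanish for distinct real roots. So the Bethe vector is nonzero, and
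\[
-\frac{L\Delta}{2}+2\sum_j\bigl(\Delta-\cos\vartheta_\gamma(\nu_j)\bigr)
\]
is an eigenvalue of $H$, continuous in $\gamma$. Let $\varphi=0$. At $\gamma=\pi/2$ we have $\vartheta_\gamma(\nu_j)=\pi(2j-N-1)/L$, which is the filled Fermi sea. The lowest eigenvalue in the sector is simple for every $\gamma$ by the Perron--Frobenius theorem. Hence our eigenvalue remains the lowest for every $\gamma$. Proposition \ref{P1} is proved, and the polynomials in \eqref{PQ} are the vacuum polynomials.

\section{Calculating connection coefficients}

It remains to return to the differential equation. For a solution of \eqref{ODE} put
\[
A_n=\rho_n^{-1/2}\left(\psi+\frac{\rho_n}{k}\psi'\right)\Big|_{y=f(n)},\qquad B_n=\rho_n^{-1/2}\left(\psi-\frac{\rho_n}{k}\psi'\right)\Big|_{y=f(n)} .
\]
The interval $(f(n),f(n+1))$ has length $\rho_n$, and $R(y)=\rho_n$ on it. Therefore
\begin{equation}\label{AB}
\begin{pmatrix}A_{n+1}\\B_{n+1}\end{pmatrix}=\frac{1}{\sqrt{1-\varepsilon_n^2}}\begin{pmatrix}1&-\varepsilon_n\\-\varepsilon_n&1\end{pmatrix}\begin{pmatrix}e^kA_n\\e^{-k}B_n\end{pmatrix}.
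\end{equation}
For $\lambda=\tanh k$ we have $z=e^{-2k}$, and the ratio $A_n/B_n$ obeys \eqref{Schur}. Let $\psi$ be a solution for which this ratio is the decaying solution $\chi_n$. Then
\begin{equation}\label{F}
F:=\frac{1+\chi_0}{1-\chi_0}=-\frac{k\psi(0)}{\psi'(0)}=\lambda m=\lambda^{1-c}\frac{P(x)}{Q(x)} .
\end{equation}

We use the theorems of Geronimus and Szeg\H{o} in the following form \cite[Sections 2.3, 2.4 and 3.1]{Simon}. Let $\varepsilon_n\in(-1,1)$ be square summable. Let $\chi_0(z)$ be given by the continued fraction \eqref{Schur}, and put $F=(1+\chi_0)/(1-\chi_0)$. Let $D$ be the outer function in $|z|<1$ with $D(0)>0$ and $|D|^2=\re F$ on the unit circle. Then $D(0)^2=\prod(1-\varepsilon_n^2)$. Moreover, the solution of \eqref{AB} with $A^*_0=B^*_0=1$ satisfies
\[
e^{-nk}A^*_n\to1/D(z),\qquad e^{-nk}B^*_n\to0 .
\]
Here $e^{-nk}B_n^*$ is the orthonormal polynomial with Verblunsky coefficients $\varepsilon_n$, and $e^{-nk}A_n^*$ is its reverse.

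In our case $\sum\varepsilon_n^2<\infty$ by \eqref{energy}. The unit circle in $z$ is the imaginary axis in $\lambda$. With $X=|\lambda|^{2\gamma/\pi}$, formulas \eqref{F} and \eqref{Wr} give there
\[
\re F=|\lambda|^{1-c}\,\frac{Q(0)\sin\varphi\,(1+X)^L}{|Q(qX)|^2}.
\]
The functions $\lambda^{(1-c)/2}$ and $x+x_j$ have bounded argument in $\re\lambda>0$, so they are outer. The function $\kappa$ is the outer function with boundary modulus $1+X$. Hence
\[
D=\sqrt{Q(0)\sin\varphi}\;\frac{\lambda^{(1-c)/2}\kappa(\lambda)^N}{Q(x)} .
\]

Each step of \eqref{AB} has determinant one, so
\[
A_n^*B_n-B_n^*A_n=B_0-A_0=-2\psi'(0)/k .
\]
Since $A_n/B_n\to0$, we get $e^{nk}B_n\to-2D\psi'(0)/k$. This limit is nonzero, because $F$ is finite. We normalize $\psi$ by $\psi'(0)=-k/D$. Then
\[
\psi(f(n))=\tfrac12\rho_n^{1/2}(A_n+B_n)\sim\rho_n^{1/2}e^{-nk},
\]
which is the condition of Theorem \ref{T1}. No other solution satisfies it, since the one with the data $A^*_n,B^*_n$ grows. Finally $\psi(0)=F/D$ by \eqref{F}. This proves \eqref{main}.

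Up to a constant, the initial data of $Y$ are $\lambda^{-c/2}P(x)$ and $-(k/\lambda)\lambda^{c/2}Q(x)$. They continue analytically around $k=0$. The change $k\to e^{\pm i\pi}k$ preserves \eqref{ODE} and $k/\lambda$. It multiplies $x$ by $q^{\pm2}$ and $\lambda^{c/2}$ by $e^{\pm i\varphi}$. Thus both sides of \eqref{Stokes} solve the same equation, and their initial data agree by \eqref{TP} and \eqref{TQ}. Theorem \ref{T1} is proved.

The first formula in \eqref{radii} is \eqref{scal} at $\theta=0$ and $r=2n$, combined with $S(0)=1/Q(0)$. The second is the identity $D(0)^2=\prod(1-\varepsilon_n^2)$.

\section{Discussion and outlook}

We have shown that the vacuum solution of the finite XXZ chain is the spectral data of a differential equation whose coefficient is read off a circle pattern. The statement is exact for every even length and every $-1<\Delta<1$. Neither a root of unity nor an explicit eigenvalue is needed. The price is that the coefficient is piecewise constant and, as in the massive field theory \cite{LZ}, in general not elementary.

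Circle patterns have appeared in quantum integrability before, as the quasi-classical limit of the Faddeev--Volkov model \cite{BaMaSe}. Here no limit is taken, and the quantum parameter $\gamma$ is an angle of the polygon. The bound $\varphi<\pi-\gamma$ cannot be improved within this construction. The kite angle at an even vertex is less than $2\alpha$, so the pattern exists only if $c\tau<2t_J$, which is exactly this bound. The bound $\varphi<\pi/2$ was needed only to identify the state.

We have not treated excited states, odd lengths or other magnetization sectors. It is natural to look for them among complex solutions of the cross-ratio equation on the same polygon. Such solutions would be lattice counterparts of the potentials of \cite{BLZ2}. Inhomogeneities of the chain should correspond to changing the parameters of the $L$ edges of $OB$, since these edges alone produce the zeros of the Wronskian. We leave these extensions open.

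\end{document}
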